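\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{conj}{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\MA}{\mathsf{MA}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\ch}{\mathsf{CH}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\newcommand{\s}{\subseteq}

\subjclass[2020]{Primary 03E02; Secondary 03E35, 05C15, 05C63}

\title[Homogeneous decompositions of graphs]{Homogeneous decompositions of graphs:\\ A consistent counterexample to a conjecture of Erd\H os, Galvin and Hajnal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
Erd\H os, Galvin and Hajnal conjectured that the edges of any graph of chromatic number $\aleph_1$ can be colored by $\aleph_1$ colors so that, whenever the vertices are split into countably many sets, one of the sets spans edges of all colors. We show that this consistently fails already for two colors: there can be a graph of size and chromatic number $\aleph_1$ which, for every finite coloring of its edges, is the union of countably many homogeneous sets.

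Such a graph may coexist with $\gch+\diamondsuit$, and also with Martin's Axiom for $\sigma$-linked posets. Using homogeneity over partitions, we moreover determine all the cardinals that can be the least number of colors at which the conjecture fails for a graph of size $\aleph_1$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Simultaneous colorings}
By a theorem of Todor\v{c}evi\'c \cite{To}, the edges of the complete graph on $\omega_1$ can be colored by $\aleph_1$ colors so that every uncountable set of vertices spans all colors. It is natural to ask whether the uncountable chromatic number of the graph is enough to produce a coloring of this kind. An uncountably chromatic graph may have uncountable independent sets, so the question has to be phrased in terms of decompositions.

By a \emph{decomposition} of a graph we mean a partition of its vertices into countably many sets. Call a coloring $c:E\rightarrow\theta$ of the edges \emph{simultaneous} iff every decomposition has a piece that spans edges of all $\theta$ colors. A graph is uncountably chromatic iff it has a simultaneous coloring by one color, and Todor\v{c}evi\'c's coloring is a simultaneous coloring by $\aleph_1$ colors. The following problem originates in the 1975 paper \cite{EGH}.

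\begin{conj}[Erd\H os, Galvin and Hajnal]
Every graph of chromatic number $\aleph_1$ has a simultaneous coloring by $\aleph_1$ colors.
\end{conj}

The conjecture is Problem~1176 in \cite{Bl}. Hajnal and Komj\'ath \cite{HK} obtained partial results and consistency results about it and its variants, and left it unsolved. For graphs of size $\aleph_1$ it is consistently true; for instance, it follows from $\diamondsuit^*$ (see Proposition~\ref{star}). We know of no earlier consistent counterexample.

The closest negative results concern weaker demands on the pieces. Komj\'ath and Shelah \cite{KS} forced an uncountably chromatic graph all of whose triangle-free subgraphs are countably chromatic. D.~Soukup \cite{So} showed that $\zfc$ does not decide whether there is a graph of size and chromatic number $\aleph_1$ every orientation of which has a decomposition into acyclic sets.

\subsection{Homogeneity over partitions}
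Given a partition $p$ and a coloring $c$ of a set of pairs, a set $X$ is \emph{$(p,c)$-homogeneous} iff, among the pairs from $X$, the color of a pair is a function of its $p$-cell. Ramsey relations over partitions were introduced in \cite{CKS}. Kojman, Rinot and Stepr\={a}ns \cite{KRS} proved from $\MA_{\aleph_1}(K)$ that if $p:[\omega_1]^2\rightarrow\omega$ has injective and almost disjoint fibers, then for every $c:[\omega_1]^2\rightarrow\omega$, countably many $(p,c)$-homogeneous sets cover $\omega_1$. Their idea is to force with approximations to the desired decomposition and to derive the chain condition from $p$ alone. When two copies of a condition are put together, the new pairs lie in distinct unused cells, so their colors do not matter.

We apply this idea to the graphs of Hajnal and M\'at\'e \cite{HM}, in which the neighbors below a vertex form a ladder. Ladders are almost disjoint, so two copies of a condition can be put together with no new edges, and the homogenizing poset has Property~K for every coloring.

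The difficulty is to keep the graph uncountably chromatic. The axiom $\MA_{\aleph_1}(K)$ cannot be used, as it makes all these graphs countably chromatic. Even a finite support iteration of the homogenizing posets alone can do so after $\omega$ steps. We therefore refine the amalgamation so that it creates exactly \emph{one} new edge, whose color is known in advance. This works provided that one distinguished vertex was placed in a piece of the right kind. With countable supports, a single condition can make that choice at all relevant coordinates.

\subsection{The results}
For a graph on $\omega_1$, a coloring $c$ of its edges \emph{has injective fibers on $X$} iff any two edges spanned by $X$ that have the same larger endpoint get different colors.

\begin{thma}
If $\zfc$ is consistent, then so is its extension by either of
\begin{itemize}
\item $\gch+\diamondsuit$, or
\item $\MA_{\aleph_1}(\sigma\text{-linked})+2^{\aleph_0}=\aleph_2$,
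\end{itemize}
together with the existence of a graph $(\omega_1,E)$ of chromatic number $\aleph_1$ such that:
\begin{enumerate}
\item for every $c:E\rightarrow\omega$, there is a decomposition on each piece of which $c$ is constant or has injective fibers;
\item for every coloring $c$ of $E$ by finitely many colors, there is a decomposition on each piece of which $c$ is constant.
\end{enumerate}
\end{thma}

So the conjecture is not provable, even when $\aleph_1$ colors are replaced by two, and its restriction to graphs of size $\aleph_1$ is independent of $\zfc+\gch+\diamondsuit$.

One may then ask whether a simultaneous coloring by some number of colors yields one by more colors. For a graph $G$, let $s(G)$ be the least nonzero cardinal $\theta$ such that $G$ has no simultaneous coloring by $\theta$ colors. Since colors may be merged, $G$ has none by any larger number either. By homogenizing over a partition with finitely many cells, we find all possible values of $s(G)$.

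\begin{thmb}
In the models of Theorem~A, the following are equivalent for every cardinal $\theta$:
\begin{enumerate}
\item $\theta=s(G)$ for some graph $G$ of size and chromatic number $\aleph_1$;
\item $2\le\theta\le\aleph_0$ or $\theta=\aleph_2$.
\end{enumerate}
The implication from $(1)$ to $(2)$ holds in $\zfc$.
\end{thmb}

\section{Preliminaries}
For $X\s\omega_1$, elements of $[X]^2$ are written as pairs $(\xi,\beta)$ with $\xi<\beta$. A coloring is regarded as constant on any set that spans no edges. We shall use without comment that if every $\beta\in X$ has only finitely many neighbors in $X\cap\beta$, then $X$ is countably chromatic; to see this, color $X$ by recursion.

The letter $\kappa$ stands for a sufficiently large regular cardinal. A \emph{model} is a countable elementary submodel $M$ of $(H(\kappa),\in)$, and $\delta_M:=M\cap\omega_1$. A \emph{partial map} is a function from a subset of $\omega_1$ to $\omega_1$.

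\begin{defn}
Let $S$ be a set of nonzero countable limit ordinals. A \emph{partitioned ladder system on $S$} is a pair $(\vec L,p)$ such that:
\begin{itemize}
\item $\vec L=\langle L_\beta\mid\beta<\omega_1\rangle$, where $L_\beta$ is a cofinal subset of $\beta$ of order type $\omega$ for $\beta\in S$, and is empty otherwise;
\item $p:E\rightarrow\omega$, where $E:=\{(\xi,\beta)\mid \xi\in L_\beta\}$.
\end{itemize}
For $l<\omega$, we write $E_l:=p^{-1}\{l\}$ and $L^l_\beta:=\{\xi\in L_\beta\mid p(\xi,\beta)=l\}$.
\end{defn}

The next definition isolates the property that will be carried through the iteration.

\begin{defn}
Let $(\vec L,p)$ be a partitioned ladder system on $S$.
\begin{itemize}
\item For $\delta\in S$, $l<\omega$ and a partial map $h$, let
$$H^l_\delta(h):=\{\xi\in L^l_\delta\cap\dom(h)\mid h(\xi)<\min(L_\delta\setminus(\xi+1))\}.$$
\item For a model $M$, let $\mathcal F(M)$ be the set of all partial maps $h\in M$ with $\delta_M\in\dom(h)$.
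\item A model $M$ is \emph{good} iff $\delta_M\in S$ and $H^l_{\delta_M}(h)\neq\emptyset$ for all $l<\omega$ and $h\in\mathcal F(M)$.
\end{itemize}
\end{defn}

\begin{lemma}\label{basic}
Suppose that $M$ is a good model, and let $\delta:=\delta_M$.
\begin{enumerate}
\item For every $l<\omega$, the family $\{H^l_\delta(h)\mid h\in\mathcal F(M)\}$ is closed under finite intersections.
\item Every $X\s\omega_1$ with $\delta\in X\in M$ spans an edge of $E_l$ for every $l<\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $h_0,h_1\in\mathcal F(M)$, let $h$ be their pointwise maximum on $\dom(h_0)\cap\dom(h_1)$. Then $h\in\mathcal F(M)$ and $H^l_\delta(h)=H^l_\delta(h_0)\cap H^l_\delta(h_1)$.

(2) Let $h$ be the identity map on $X$. If $\xi\in H^l_\delta(h)$, then $(\xi,\delta)\in E_l\cap[X]^2$.
\end{proof}

We need the following well-known form of diamond.

\begin{lemma}\label{collapse}
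Suppose that $\diamondsuit(S)$ holds for some $S\s\omega_1$. Then there is a sequence $\langle (N_\delta,x_\delta)\mid\delta\in S\rangle$, with each $N_\delta$ countable and transitive, that has the following property. For every $\kappa$ and $x\in H(\kappa)$, there is a model $M$ with $x\in M$ and $\delta:=\delta_M\in S$ whose transitive collapse maps $M$ onto $N_\delta$ and $x$ to $x_\delta$.
\end{lemma}
\begin{proof}
Let $\langle R_\delta\mid\delta\in S\rangle$ be a diamond sequence for subsets of $\omega_1\times\omega_1$. If $\delta>0$ and $(\delta,R_\delta)$ is well-founded and extensional, let $N_\delta$ be its transitive collapse and let $x_\delta$ be the image of $0$. Otherwise, let both be empty.

Given $x$, take a strictly increasing continuous chain $\langle M_\alpha\mid\alpha<\omega_1\rangle$ of models containing $x$, and a bijection $b:\omega_1\rightarrow\bigcup_{\alpha}M_\alpha$ with $b(0)=x$. For club many $\delta$, we have $b[\delta]=M_\delta$ and $M_\delta\cap\omega_1=\delta$. For some such $\delta\in S$, $R_\delta=\{(\alpha,\beta)\in\delta\times\delta\mid b(\alpha)\in b(\beta)\}$. Then $M_\delta$ is as required.
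\end{proof}

\begin{prop}\label{ground}
Suppose that $\diamondsuit(S)$ holds for a set $S$ of nonzero countable limit ordinals. Then there is a partitioned ladder system on $S$ such that, for every $\kappa$, every $x\in H(\kappa)$ belongs to a good model.
\end{prop}
\begin{proof}
Take a sequence as in Lemma~\ref{collapse}, and let $\delta\in S$. Let $\mathcal H_\delta$ consist of the identity map on $\delta$ and of all functions in $N_\delta$ from a cofinal subset of $\delta$ to $\delta$. Enumerate $\mathcal H_\delta\times\omega$ as $\langle(h_m,l_m)\mid m<\omega\rangle$. Recursively choose an increasing sequence $\langle\xi_m\mid m<\omega\rangle$, cofinal in $\delta$, such that $\xi_m\in\dom(h_m)$ and $\xi_{m+1}>h_m(\xi_m)$. Put $L_\delta:=\{\xi_m\mid m<\omega\}$ and $p(\xi_m,\delta):=l_m$.

Given $x$, let $M$ and $\delta$ be provided by Lemma~\ref{collapse}. Let $h\in\mathcal F(M)$ and $l<\omega$. As $\delta\in\dom(h)$, elementarity implies that $\dom(h)\cap\delta$ is cofinal in $\delta$, and that $h$ maps it into $\delta$. The collapse sends $h$ to $h\restriction\delta$. So $(h\restriction\delta,l)=(h_m,l_m)$ for some $m$, and then $\xi_m\in H^l_\delta(h)$.
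\end{proof}

\section{Homogeneous decompositions from proper forcing}
Stronger conditions are smaller. Until Theorem~\ref{main}, we fix a partitioned ladder system $(\vec L,p)$ on a set $S$, and let $T:=\omega_1\setminus S$.

For a model $M$ and a poset $\mathbb Q\in M$, a \emph{generic sequence} is a decreasing $\omega$-sequence in $\mathbb Q\cap M$ that meets every dense open subset of $\mathbb Q$ lying in $M$. Any lower bound of such a sequence is $(M,\mathbb Q)$-generic.

\begin{defn} Let $\mathbb Q$ be a poset.
\begin{itemize}
\item $\mathbb Q$ is \emph{$T$-complete} iff for every model $M$ with $\mathbb Q\in M$ and $\delta_M\in T$, every generic sequence has a lower bound.
\item $\mathbb Q$ \emph{preserves goodness} iff it is proper and, for every good model $M$ with $\mathbb Q\in M$, every $q\in\mathbb Q\cap M$ has an $(M,\mathbb Q)$-generic extension forcing that $M[\dot G]$ is good.
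\end{itemize}
\end{defn}

Note that the second notion asks only for \emph{some} generic extension of $q$. The general facts about iterations that we use are collected in the next theorem; see Chapter~III, \S3 and \S4, and Chapter~V, \S1 of \cite{Sh}.

\begin{thm}[Shelah]\label{shelah}
Let $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\beta\mid\alpha\le\gamma,\beta<\gamma\rangle$ be a countable support iteration of proper posets, with $\gamma\le\omega_2$.
\begin{enumerate}
\item $\mathbb P_\gamma$ is proper.
\item Suppose that $\ch$ holds and every iterand is forced to have size at most $\aleph_1$. Then $\mathbb P_\gamma$ has the $\aleph_2$-cc. If $\gamma<\omega_2$, then $\mathbb P_\gamma$ has a dense subset of size at most $\aleph_1$ and forces $\ch$.
\item If $T$ is stationary and every iterand is forced to be $T$-complete, then $\mathbb P_\gamma$ is $T$-complete.
\end{enumerate}
\end{thm}

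Our preservation theorem is obtained by adding one step to the proof of Clause~(1), as presented in \cite[\S2]{Ab}. As usual, the iterands are taken to be separative.

\begin{thm}\label{iteration}
Let $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\beta\mid\alpha\le\gamma,\beta<\gamma\rangle$ be a countable support iteration whose iterands are forced to preserve goodness. If $M$ is a good model containing the iteration, then every $q\in\mathbb P_\gamma\cap M$ has an $(M,\mathbb P_\gamma)$-generic extension forcing that $M[\dot G_\gamma]$ is good.
\end{thm}
\begin{proof}
Let $\delta:=\delta_M$. For $\alpha\in M\cap(\gamma+1)$, call $r\in\mathbb P_\alpha$ \emph{good} iff it is $(M,\mathbb P_\alpha)$-generic and forces that $M[\dot G_\alpha]$ is good. We prove the following by induction on $\beta\in M\cap(\gamma+1)$. The theorem is the case $\alpha=0$, $\beta=\gamma$.
\begin{itemize}
\item[$(*)_\beta$] Suppose that $\alpha\in M\cap\beta$, that $r\in\mathbb P_\alpha$ is good, and that $\dot q$ is a $\mathbb P_\alpha$-name such that $r$ forces $\dot q\in\mathbb P_\beta\cap M$ and $\dot q\restriction\alpha\in\dot G_\alpha$. Then there is a good $r'\in\mathbb P_\beta$ with $r'\restriction\alpha=r$ that forces $\dot q\in\dot G_\beta$.
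\end{itemize}

Suppose first that $\beta$ is a successor. By the induction hypothesis, we may assume that $\beta=\alpha+1$. In any extension by a generic $G_\alpha\ni r$, the model $M[G_\alpha]$ is good and contains both $\mathbb Q_\alpha$ and the interpretation of $q(\alpha)$. The latter has an $(M[G_\alpha],\mathbb Q_\alpha)$-generic extension forcing that the model stays good. Let $r'(\alpha)$ be a name for such an extension.

Suppose now that $\beta$ is a limit. Fix:
\begin{itemize}
\item an increasing sequence $\langle\alpha_m\mid m<\omega\rangle$, cofinal in $M\cap\beta$, with $\alpha_0=\alpha$;
\item a list $\langle D_m\mid m<\omega\rangle$ of the dense open subsets of $\mathbb P_\beta$ in $M$;
\item a list $\langle(\dot h_m,l_m)\mid m<\omega\rangle$ of all pairs consisting of a $\mathbb P_\beta$-name in $M$ for a partial map and a natural number.
\end{itemize}
Starting from $r_0:=r$ and $\dot q_0:=\dot q$, we construct good conditions $r_m\in\mathbb P_{\alpha_m}$ and $\mathbb P_{\alpha_m}$-names $\dot q_m$ such that $r_m$ forces $\dot q_m\in\mathbb P_\beta\cap M$ and $\dot q_m\restriction\alpha_m\in\dot G_{\alpha_m}$.

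Given $r_m$ and $\dot q_m$, work in an extension by a generic $G_{\alpha_m}\ni r_m$. Let
$$R_m:=\{s\in D_m\mid s\le q_m\ \&\ s\restriction\alpha_m\in G_{\alpha_m}\}.$$
This set is nonempty, since $q_m\restriction\alpha_m\in G_{\alpha_m}$. Define a partial map $h^*_m$ by letting $h^*_m(\xi)$ be the least $\zeta$, if there is one, such that some $s\in R_m$ forces over $V$ that $\dot h_m(\xi)=\zeta$. Both $R_m$ and $h_m^*$ belong to the good model $M[G_{\alpha_m}]$. Also, $M[G_{\alpha_m}]\cap\mathbb P_\beta=M\cap\mathbb P_\beta$, because $r_m$ is generic. So we can choose $q_{m+1}\in R_m\cap M$ as follows.
\begin{itemize}
\item If $\delta\in\dom(h_m^*)$, pick $\xi\in H^{l_m}_\delta(h^*_m)$ and let $q_{m+1}$ force $\dot h_m(\xi)=h^*_m(\xi)$.
\item Otherwise, let $q_{m+1}$ be any element of $R_m\cap M$.
\end{itemize}
Back in $V$, let $\dot q_{m+1}$ name this choice. Obtain $r_{m+1}$ by applying $(*)_{\alpha_{m+1}}$ to $r_m$ and $\dot q_{m+1}\restriction\alpha_{m+1}$.

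Let $r':=\bigcup_m r_m$, extended trivially to $\beta$. Suppose that $s\le r'$ decides $\dot q_m$ to be $t$. As the $\dot q_k$'s are forced to decrease, $s\restriction\alpha_k$ forces $t\restriction\alpha_k\in\dot G_{\alpha_k}$ for every $k\ge m$. The support of $t$ is included in $M\cap\beta$, so $s\le t$. Thus $r'$ forces every $\dot q_m$ into $\dot G_\beta$. In particular, $r'$ is $(M,\mathbb P_\beta)$-generic.

Finally, let $G_\beta\ni r'$ be generic, let $h\in\mathcal F(M[G_\beta])$ and let $l<\omega$. Find $m$ such that $\dot h_m$ names $h$ and $l_m=l$. Some $s\in G_\beta\cap D_m$ below $q_m$ forces a value for $\dot h_m(\delta)$. Then $s\in R_m$, so $\delta\in\dom(h_m^*)$. As $q_{m+1}\in G_\beta$, the ordinal $\xi$ picked at step $m$ satisfies $h(\xi)=h^*_m(\xi)$, and therefore $\xi\in H^l_\delta(h)$.
\end{proof}

We turn to the homogenizing posets. Fix a function $\tau:\omega\rightarrow\omega+1$ that attains every value infinitely often. It prescribes the behavior of the coloring on each piece.

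\begin{defn}
Let $j<\omega$ and $c:E_j\rightarrow\omega$.
\begin{itemize}
\item A set $a\s L_\beta$ is \emph{$n$-acceptable at $\beta$} iff the function $\xi\mapsto c(\xi,\beta)$ on $a\cap L^j_\beta$ is constant with value $\tau(n)$ in case $\tau(n)<\omega$, and is injective in case $\tau(n)=\omega$.
\item A function $g$ from a subset of $\omega_1$ to $\omega$ is \emph{admissible} iff for every $\beta\in\dom(g)$, the set $\{\xi\in L_\beta\cap\dom(g)\mid g(\xi)=g(\beta)\}$ is $g(\beta)$-acceptable at $\beta$.
\item $\mathbb Q(j,c)$ is the set of finite admissible functions.
\item $\mathbb R(j,c)$ is the set of admissible functions whose domain is $0$ or a countable successor ordinal.
\end{itemize}
Both posets are ordered by $\supseteq$.
\end{defn}

Acceptability and admissibility pass to subsets and to directed unions. The requirement on $g$ at $\beta$ depends only on $g\restriction(L_\beta\cup\{\beta\})$. If $g:\omega_1\rightarrow\omega$ is admissible, then on each set $g^{-1}\{n\}$, the coloring $c$ is constant or has injective fibers.

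The next lemma tells us in which piece to put $\delta_M$.

\begin{lemma}\label{side}
Let $j<\omega$ and $c:E_j\rightarrow\omega$. Let $M$ be a good model and $\delta:=\delta_M$. Then infinitely many $n<\omega$ satisfy:
\begin{itemize}
\item[$(\dagger)$] for every finite $a\s L_\delta$ that is $n$-acceptable at $\delta$, every $h\in\mathcal F(M)$ and every $l<\omega$, there is $\xi\in H^l_\delta(h)$ such that $a\cup\{\xi\}$ is $n$-acceptable at $\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
For $l\neq j$, any $\xi\in H^l_\delta(h)$ will do, so only $l=j$ matters. If there is $i<\omega$ such that $c(\cdot,\delta)$ attains the value $i$ on $H^j_\delta(h)$ for every $h\in\mathcal F(M)$, then every $n$ with $\tau(n)=i$ satisfies $(\dagger)$.

Otherwise, for each $i<\omega$, fix $h_i\in\mathcal F(M)$ such that $c(\cdot,\delta)$ omits $i$ on $H^j_\delta(h_i)$. Given $a$ and $h$, let $I$ be the finite set of values of $c(\cdot,\delta)$ on $a\cap L^j_\delta$. By Lemma~\ref{basic}(1), there is $\xi\in H^j_\delta(h)\cap\bigcap_{i\in I}H^j_\delta(h_i)$, and then $c(\xi,\delta)\notin I$. So every $n$ with $\tau(n)=\omega$ satisfies $(\dagger)$.
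\end{proof}

The poset $\mathbb Q(j,c)$ is the counterpart for graphs of the homogenizing poset of \cite{KRS}.

\begin{thm}\label{finite}
For all $j<\omega$ and $c:E_j\rightarrow\omega$, the poset $\mathbb Q:=\mathbb Q(j,c)$ has Property~K, preserves goodness, and adds an admissible function with domain $\omega_1$.
\end{thm}
\begin{proof}
Any ordinal may be added to the domain of a condition by giving it an unused value. So the generic function is total.

\begin{claim} $\mathbb Q$ has Property~K.
\end{claim}
\begin{proof}
Let $A\s\mathbb Q$ be uncountable. Using the $\Delta$-system lemma, find a function $u$ and distinct $g_\iota\in A$, for $\iota<\omega_1$, such that $u\s g_\iota$ and all elements of $v_\iota:=\dom(g_\iota)\setminus\dom(u)$ lie above $\dom(u)\cup\{\iota\}$. The set $b_\iota:=\bigcup_{\beta\in v_\iota}(L_\beta\cap\iota)$ is finite. By Fodor's lemma, $\iota\mapsto b_\iota$ is constant on an uncountable set $I$. Thin $I$ out so that $v_\iota\s\iota'$ whenever $\iota<\iota'$ are in $I$.

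Let $\iota<\iota'$ be in $I$. An edge between $v_\iota$ and $v_{\iota'}$ would have its smaller endpoint in $v_\iota\cap b_{\iota'}$. This set is empty, since $b_{\iota'}=b_\iota\s\iota$. Hence, for every $\beta$ in the domain of $g_\iota\cup g_{\iota'}$, the restriction of this function to $L_\beta\cup\{\beta\}$ is included in $g_\iota$ or in $g_{\iota'}$. So the union is admissible.
\end{proof}

In particular, $\mathbb Q$ is proper, and every condition is generic over every model containing $\mathbb Q$. Let $M$ be a good model containing $\mathbb Q$, let $\delta:=\delta_M$, and let $q\in\mathbb Q\cap M$. By Lemma~\ref{side}, choose $n\notin\im(q)$ satisfying $(\dagger)$. Then $r:=q\cup\{(\delta,n)\}$ is a condition.

\begin{claim} $r$ forces that $M[\dot G]$ is good.
\end{claim}
\begin{proof}
Let $\dot h\in M$ be a name for a partial map, let $l<\omega$, and suppose that $s\le r$ forces a value for $\dot h(\delta)$. It suffices to extend $s$ to a condition forcing $H^l_\delta(\dot h)\neq\emptyset$.

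Fix $\epsilon<\delta$ such that $\dom(s)\cap\delta\s\epsilon$, and such that $L_\beta\cap\delta\s\epsilon$ for every $\beta\in\dom(s)$ above $\delta$. Let $u:=s\restriction\delta$, so that $u\in M$. For $\xi\ge\epsilon$, let $h^*(\xi)$ be the least $\eta$, if there is one, for which some $t\in\mathbb Q$ satisfies:
\begin{itemize}
\item $t\restriction\xi=u$ and $\dom(t)\s\eta$;
\item $t$ forces $\dot h(\xi)=\zeta$ for some $\zeta<\eta$.
\end{itemize}
Then $h^*\in M$, and $s$ witnesses that $\delta\in\dom(h^*)$.

The set $a:=\{\xi\in L_\delta\cap\dom(s)\mid s(\xi)=n\}$ is finite and $n$-acceptable at $\delta$. By $(\dagger)$, pick $\xi\in H^l_\delta(h^*)$ such that $a\cup\{\xi\}$ is $n$-acceptable at $\delta$. Let $t$ witness the value of $h^*(\xi)$. Then $t\supseteq s\restriction\delta$ and
$$\dom(t)\setminus\dom(u)\s[\xi,\min(L_\delta\setminus(\xi+1)))\s[\epsilon,\delta).$$
So $s\cup t$ is a function. We check its admissibility at each $\beta$ in its domain.
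\begin{itemize}
\item If $\beta<\delta$, then $(s\cup t)\restriction(L_\beta\cup\{\beta\})\s t$.
\item If $\beta>\delta$, then $(s\cup t)\restriction(L_\beta\cup\{\beta\})\s s$, by the choice of $\epsilon$.
\item If $\beta=\delta$, then the set that has to be $n$-acceptable is included in $a\cup\{\xi\}$.
\end{itemize}
Thus $s\cup t$ is a condition, and it forces $\xi\in H^l_\delta(\dot h)$.
\end{proof}
This shows that $\mathbb Q$ preserves goodness.
\end{proof}

To keep $\ch$ we use countable conditions instead. Forcing over a ladder system on a co-stationary set without adding reals is a method of Shelah \cite{Sh77}; see also \cite{ADS}, where $\ch$ is shown to be consistent with all Hajnal--M\'at\'e graphs being countably chromatic. The new point below is Claim~\ref{catch}.

\begin{thm}\label{countable}
For all $j<\omega$ and $c:E_j\rightarrow\omega$, the poset $\mathbb R:=\mathbb R(j,c)$ is $T$-complete, preserves goodness, and adds an admissible function with domain $\omega_1$.
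\end{thm}
\begin{proof}
We begin by extending conditions.

\begin{claim}\label{extend}
For all $g\in\mathbb R$, $n<\omega$ and $\gamma<\omega_1$, there is $g'\le g$ with $\gamma\in\dom(g')$ that does not attain the value $n$ outside $\dom(g)$.
\end{claim}
\begin{proof}
We may assume that $\gamma\notin\dom(g)$. Enumerate $(\gamma+1)\setminus\dom(g)$ in type at most $\omega$. For each $\beta$ in this set, $L_\beta\cap\dom(g)$ is finite, since $\dom(g)$ is empty or has a maximum below $\beta$. So we can assign pairwise distinct values $g'(\beta)\notin\{n\}\cup g[L_\beta\cap\dom(g)]$. At each new $\beta$, the set that has to be acceptable is empty.
\end{proof}

It follows that the generic function is total. Let $M$ be any model containing $\mathbb R$, and let $\delta:=\delta_M$. The union of a generic sequence is an admissible function with domain $\delta$. If $\delta\in T$, then $L_\delta=\emptyset$, so any choice of a value at $\delta$ gives a lower bound. Thus $\mathbb R$ is $T$-complete, and for such $M$, every condition in $M$ has a generic extension.

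From now on, assume that $\delta\in S$, and let $q\in\mathbb R\cap M$. Choose $n$ outside the finite set $q[L_\delta\cap\dom(q)]$. If $M$ is good, use Lemma~\ref{side} to make $n$ satisfy $(\dagger)$ as well. For $g\in\mathbb R\cap M$, consider the finite set
$$a(g):=\{\xi\in L_\delta\cap\dom(g)\mid g(\xi)=n\}.$$
Call $g$ \emph{safe} iff $g\in\mathbb R\cap M$ and $a(g)$ is $n$-acceptable at $\delta$. As $a(q)=\emptyset$, $q$ is safe.

Write $t\le_\gamma g$ iff $t\le g$ and $t(\xi)\neq n$ for all $\xi\in\dom(t)\setminus\dom(g)$ with $\xi\le\gamma$. If $g'$ is as in Claim~\ref{extend}, then every $t\le g'$ satisfies $t\le_\gamma g$.

\begin{claim}\label{dense}
If $g$ is safe and $D\in M$ is dense, then $g$ has a safe extension in $D$.
\end{claim}
\begin{proof}
For $\gamma<\omega_1$, let $F(\gamma)$ be the least ordinal that is the domain of some $t\in D$ with $t\le_\gamma g$. Since $F\in M$, there is a nonzero limit ordinal $\epsilon<\delta$ closed under $F$. Pick $\gamma<\epsilon$ with $L_\delta\cap\epsilon\s\gamma$, and let $t\in M$ witness the value of $F(\gamma)$. Then $\dom(t)\s\epsilon$, so $a(t)=a(g)$.
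\end{proof}

\begin{claim}\label{catch}
Suppose that $M$ is good, $g$ is safe, $\dot h\in M$ is a name for a partial map, and $l<\omega$. Then $g$ has a safe extension that forces $\delta\notin\dom(\dot h)$ or forces $H^l_\delta(\dot h)\neq\emptyset$.
\end{claim}
\begin{proof}
For $\gamma<\xi<\omega_1$, a \emph{$(\gamma,\xi)$-witness} is a condition $t\le_\gamma g$ that forces $\dot h(\xi)=\zeta$ for some $\zeta\in\dom(t)$.

Suppose first that for some $\gamma<\delta$ there is no $(\gamma,\delta)$-witness. Take $g'\in M$ as in Claim~\ref{extend}. It is safe, since $a(g')=a(g)$. If an extension of $g'$ forced $\delta\in\dom(\dot h)$, then a further extension would be a $(\gamma,\delta)$-witness. So $g'$ forces $\delta\notin\dom(\dot h)$.

Suppose now that there is a $(\gamma,\delta)$-witness for every $\gamma<\delta$. For nonzero $\xi<\omega_1$, let $h^*(\xi)$ be the least $\eta<\omega_1$, if there is one, such that for every $\gamma<\xi$ there is a $(\gamma,\xi)$-witness with domain included in $\eta$. Then $h^*\in M$. As $\delta$ is countable, $\delta\in\dom(h^*)$.

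By $(\dagger)$, pick $\xi\in H^l_\delta(h^*)$ such that $a(g)\cup\{\xi\}$ is $n$-acceptable at $\delta$. As $L_\delta\cap\xi$ is finite, there is $\gamma<\xi$ with $L_\delta\cap\xi\s\gamma+1$. By elementarity, take a $(\gamma,\xi)$-witness $t\in M$ with $\dom(t)\s h^*(\xi)$. Since $t\le_\gamma g$, no ordinal below $\xi$ lies in $a(t)\setminus a(g)$. Since $h^*(\xi)<\min(L_\delta\setminus(\xi+1))$, no ordinal above $\xi$ lies in $a(t)$. So $a(t)\s a(g)\cup\{\xi\}$, and $t$ is safe. Finally, $t$ forces $\dot h(\xi)<h^*(\xi)$, and hence that $\xi\in H^l_\delta(\dot h)$.
\end{proof}

By Claim~\ref{dense}, there is a generic sequence $\langle g_m\mid m<\omega\rangle$ of safe conditions with $g_0=q$. If $M$ is good, we interleave applications of Claim~\ref{catch} to each of the countably many pairs $(\dot h,l)$. The set $\bigcup_m a(g_m)$ is $n$-acceptable at $\delta$, so
$$r:=\bigcup\nolimits_{m<\omega}g_m\cup\{(\delta,n)\}$$
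is an $(M,\mathbb R)$-generic condition below $q$. This proves that $\mathbb R$ is proper. If $M$ is good, then the applications of Claim~\ref{catch} ensure that $r$ forces $M[\dot G]$ to be good.
\end{proof}

The next lemma takes care of the additional axioms in Theorem~A. Its second clause is folklore.

\begin{lemma}\label{extra}
\begin{enumerate}
\item Every $\sigma$-linked poset preserves goodness.
\item If $\diamondsuit(T)$ holds, then every proper $T$-complete poset forces $\diamondsuit$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\mathbb Q$ be $\sigma$-linked, hence ccc. Let $M$ be a good model containing it, and let $\delta:=\delta_M$. In $M$, write $\mathbb Q$ as the union of linked sets $Q_m$, $m<\omega$. Suppose that $\dot h\in M$ names a partial map, $l<\omega$, and $s\in Q_m$ forces a value for $\dot h(\delta)$. Let $h^*(\xi)$ be the least $\zeta$, if there is one, such that some $t\in Q_m$ forces $\dot h(\xi)=\zeta$. Then $h^*\in\mathcal F(M)$. Pick $\xi\in H^l_\delta(h^*)$ and a corresponding $t$. A common extension of $s$ and $t$ forces $\xi\in H^l_\delta(\dot h)$. So every condition forces that $M[\dot G]$ is good.

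(2) Let $\langle(N_\delta,x_\delta)\mid\delta\in T\rangle$ be given by Lemma~\ref{collapse}. Suppose that $x_\delta$ is a tuple beginning with a poset, a condition $\bar q$ in it, and a binary relation $\bar F$. Then fix a decreasing $\omega$-sequence below $\bar q$ meeting all dense open sets in $N_\delta$, and let $A_\delta$ be the set of $\xi<\delta$ such that $(s,\xi)\in\bar F$ for some term $s$ of the sequence. For other $\delta\in T$, let $A_\delta:=\emptyset$.

Let $\mathbb P$ be proper and $T$-complete, let $q\in\mathbb P$, and let $\dot X$ and $\dot C$ name a subset of $\omega_1$ and a club, respectively. Put $F:=\{(s,\xi)\mid s\Vdash\xi\in\dot X\}$, and obtain $M$ and $\delta$ from Lemma~\ref{collapse} for $x:=(\mathbb P,q,F,\dot X,\dot C)$. The sequence fixed at $\delta$ is the collapse of a generic sequence below $q$. A lower bound of the latter forces $\delta\in\dot C$ and $\dot X\cap\delta=A_\delta$.
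\end{proof}

We can now build the two models.

\begin{thm}\label{main}
Assume $V=L$. There is a partitioned ladder system $(\vec L,p)$ such that each of $\gch+\diamondsuit$ and $\MA_{\aleph_1}(\sigma\text{-linked})+2^{\aleph_0}=\aleph_2$ holds in a cardinal-preserving forcing extension in which:
\begin{enumerate}
\item $p$ is a simultaneous coloring of $(\omega_1,E)$ by $\omega$ colors;
\item for all $j<\omega$ and $c:E_j\rightarrow\omega$, there is a decomposition of $\omega_1$ on each piece of which $c$ is constant or has injective fibers.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a stationary and co-stationary set $S$ of nonzero countable limit ordinals, and let $T:=\omega_1\setminus S$. As $V=L$, we have $\gch$, $\diamondsuit(S)$ and $\diamondsuit(T)$. Let $(\vec L,p)$ be given by Proposition~\ref{ground}. We force with the limit $\mathbb P$ of a countable support iteration of length $\omega_2$.
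\begin{itemize}
\item For the first model, every iterand has the form $\mathbb R(j,c)$.
\item For the second model, every iterand has the form $\mathbb Q(j,c)$ or is a $\sigma$-linked poset on a subset of $\omega_1$.
\end{itemize}
By Theorems \ref{finite} and \ref{countable} and Lemma~\ref{extra}(1), all iterands preserve goodness. By induction, using Theorem~\ref{shelah}(2), every intermediate model satisfies $\ch$ and $2^{\aleph_1}=\aleph_2$, and every iterand has size at most $\aleph_1$. So $\mathbb P$ is proper, has the $\aleph_2$-cc, and has a dense subset of size at most $\aleph_2$. It follows that cardinals are preserved, that $2^\lambda=\lambda^+$ holds in the extension for every $\lambda\ge\aleph_1$, and that every subset of $\omega_1$ in the extension belongs to an intermediate model.

By the usual bookkeeping, we may therefore arrange that every pair $(j,c)$ of the final model is treated at some stage. The function added at that stage remains admissible, and this gives Clause~(2).

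In the first model, $\diamondsuit$ holds by Theorem~\ref{shelah}(3) and Lemma~\ref{extra}(2). In particular $\ch$ holds, and hence so does $\gch$. For the second model, we also arrange that every $\sigma$-linked poset on a subset of $\omega_1$ is used at cofinally many stages. Such posets suffice for $\MA_{\aleph_1}(\sigma\text{-linked})$, so this axiom holds, and hence $2^{\aleph_0}=\aleph_2$.

To verify Clause~(1), let $q\in\mathbb P$ and let $\dot f$ name a function from $\omega_1$ to $\omega$. In $V$, take a good model $M$ containing $q$, $\dot f$ and the iteration. By Theorem~\ref{iteration}, some $(M,\mathbb P)$-generic $r\le q$ forces that $M[\dot G]$ is good. If $G\ni r$ is generic, then the piece $X:=f^{-1}\{f(\delta_M)\}$ satisfies $\delta_M\in X\in M[G]$. By Lemma~\ref{basic}(2), it spans an edge of $E_l$ for every $l<\omega$.
\end{proof}

For $0<k<\omega$, let $G_k$ denote the graph $(\omega_1,\bigcup_{j<k}E_j)$. Theorem~A is witnessed by $G_1$, by Theorem~\ref{main}(2) and the case $k=1$ of the following.

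\begin{cor}\label{overp}
In the models of Theorem~\ref{main}, for every $0<k<\omega$:
\begin{enumerate}
\item $p$ restricts to a simultaneous coloring of $G_k$ by $k$ colors, so that $G_k$ has chromatic number $\aleph_1$;
\item for every coloring $c$ of the edges of $G_k$ by finitely many colors, there is a decomposition of $G_k$ into $(p,c)$-homogeneous sets.
\end{enumerate}
In particular, $s(G_k)=k+1$.
\end{cor}
\begin{proof}
Clause~(1) is immediate from Theorem~\ref{main}(1).

For Clause~(2), let $j<k$, and apply Theorem~\ref{main}(2) to $c\restriction E_j$. Suppose that $c\restriction E_j$ has injective fibers on a piece $X$. As there are finitely many colors, every $\beta\in X$ has finitely many $E_j$-neighbors in $X\cap\beta$. So $X$ splits into countably many sets that span no edge of $E_j$. Thus there is a decomposition on each piece of which $c\restriction E_j$ is constant. Now take the common refinement of these $k$ decompositions.

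A $(p,c)$-homogeneous set spans at most $k$ colors in $G_k$, so no coloring by $k+1$ colors is simultaneous.
\end{proof}

We also obtain a strong form of the negative half of Soukup's theorem \cite{So}, in the presence of $\diamondsuit$.

\begin{cor}
It is consistent with $\gch+\diamondsuit$ that there is an uncountably chromatic graph on $\omega_1$ such that, for every orientation, there is a decomposition in each piece of which all arcs point upwards or all arcs point downwards.
\end{cor}
\begin{proof}
An orientation of $G_1$ is a coloring of its edges by two colors.
\end{proof}

Neither of the finiteness assumptions in Corollary~\ref{overp} can be removed, as the next $\zfc$ result shows.

\begin{prop}
Let $G=(\omega_1,E)$ be any uncountably chromatic graph.
\begin{enumerate}
\item There is $c:E\rightarrow\omega$ for which $G$ has no decomposition into sets on which $c$ is constant.
\item If $p:E\rightarrow\omega$ is simultaneous, then there is $c:E\rightarrow2$ for which $G$ has no decomposition into $(p,c)$-homogeneous sets.
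\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $c$ have injective fibers on $\omega_1$. If $c$ is constant on $X$, then every $\beta\in X$ has at most one neighbor in $X\cap\beta$, so $X$ is countably chromatic.

(2) Fix distinct functions $r_\beta:\omega\rightarrow2$ for $\beta<\omega_1$, and let $c(\xi,\beta):=r_\beta(p(\xi,\beta))$. Suppose that $X$ is $(p,c)$-homogeneous, so that for some $\rho:\omega\rightarrow2$, $c$ agrees with $\rho\circ p$ on the edges spanned by $X$. The sets $X^l:=\{\beta\in X\mid r_\beta(l)\neq\rho(l)\}$, $l<\omega$, cover all but at most one point of $X$, and $X^l$ spans no edge of the cell $l$. So a decomposition into $(p,c)$-homogeneous sets could be refined to one in which every piece misses a cell of $p$. This is impossible, as $p$ is simultaneous.
\end{proof}

One more ingredient is needed for Theorem~B. It is the familiar stretching argument for strong colorings.

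\begin{lemma}\label{stretch}
If a graph $(\omega_1,E)$ has a simultaneous coloring by $\aleph_0$ colors, then it has one by $\aleph_1$ colors.
\end{lemma}
\begin{proof}
Let $c:E\rightarrow\omega$ be simultaneous. Fix surjections $e_\beta:\omega\rightarrow\beta+1$, and let $d(\xi,\beta):=e_\beta(c(\xi,\beta))$. Suppose that $d$ omits a color $\gamma<\omega_1$ on a set $X$. The sets $X^m:=\{\beta\in X\mid e_\beta(m)=\gamma\}$, $m<\omega$, cover all but countably many points of $X$, and $c$ omits $m$ on $X^m$. So a decomposition witnessing that $d$ is not simultaneous could be refined to one witnessing that $c$ is not simultaneous.
\end{proof}

\begin{proof}[Proof of Theorem~B]
$(1)\implies(2)$: Let $G$ have size and chromatic number $\aleph_1$. Its coloring by one color is simultaneous, so $s(G)\ge2$. It has only $\aleph_1$ edges, so $s(G)\le\aleph_2$. By Lemma~\ref{stretch}, $s(G)\neq\aleph_1$.

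$(2)\implies(1)$: The finite values are given by Corollary~\ref{overp}. By Theorem~\ref{main}(1) and Lemma~\ref{stretch}, the whole graph $(\omega_1,E)$ of the ladder system gives the value $\aleph_2$.

For the value $\aleph_0$, let $G$ be the disjoint union of copies of the graphs $G_k$, $0<k<\omega$. A simultaneous coloring of $G_k$ by $k$ colors extends to one of $G$, so $s(G)\ge\aleph_0$. Now let $c$ color the edges of $G$ by $\omega$ colors. As $s(G_k)=k+1$, the copy of $G_k$ has a decomposition on each piece of which $\min\{c,k\}$ omits a value in $k+1$. On each of these pieces, $c$ omits a value too. Together, these decompositions show that $c$ is not simultaneous.
\end{proof}

We close with the other half of the independence result. Consistency results in this direction go back to \cite{HK}, and we claim no novelty for it.

\begin{prop}\label{star}
If $\diamondsuit^*$ holds, as it does in $L$, then every uncountably chromatic graph $(\omega_1,E)$ has a simultaneous coloring by $\aleph_1$ colors.
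\end{prop}
\begin{proof}
Fix countable families $\mathcal A_\delta\s\mathcal P(\delta)$, with $\mathcal A_0=\{\emptyset\}$, such that every $X\s\omega_1$ satisfies $X\cap\delta\in\mathcal A_\delta$ for club many $\delta<\omega_1$. For $\beta<\omega_1$, let $B_\beta$ be the set of neighbors of $\beta$ below $\beta$. There are only countably many infinite sets of the form $A\cap B_\beta$ with $A\in\bigcup_{\delta\le\beta}\mathcal A_\delta$. So we may choose $c(\cdot,\beta):B_\beta\rightarrow\omega$ that maps each of them onto $\omega$.

Every decomposition has an uncountably chromatic piece $X$. Fix a club $C$ with $0\in C$ and $X\cap\delta\in\mathcal A_\delta$ for all $\delta\in C$. Write $\delta(\beta):=\max(C\cap(\beta+1))$. The edges $(\xi,\beta)$ with $\xi\ge\delta(\beta)$ form a graph with countable components, which is countably chromatic. So the remaining edges spanned by $X$ form an uncountably chromatic graph. Hence there is $\beta\in X$ for which $X\cap\delta(\beta)\cap B_\beta$ is infinite, and then $X$ spans all colors of $c$. Thus $c$ is simultaneous, and Lemma~\ref{stretch} applies.
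\end{proof}

Our graphs are countably chromatic under $\MA_{\aleph_1}$ \cite{HM}. We do not know whether $\MA_{\aleph_1}$ implies the conjecture for graphs of size $\aleph_1$.

\begin{thebibliography}{99}

\bibitem{Ab} U. Abraham, \emph{Proper forcing}, Handbook of Set Theory, Springer, Dordrecht, 2010, 333--394.

\bibitem{ADS} U. Avraham, K. J. Devlin and S. Shelah, \emph{The consistency with CH of some consequences of Martin's axiom plus $2^{\aleph_0}>\aleph_1$}, Israel J. Math. \textbf{31} (1978), 19--33.

\bibitem{Bl} T. F. Bloom, \emph{Erd\H os Problems}, Problem 1176, \texttt{www.erdosproblems.com}.

\bibitem{CKS} W. Chen-Mertens, M. Kojman and J. Stepr\={a}ns, \emph{Strong colorings over partitions}, Bull. Symb. Log. \textbf{27} (2021), 67--90.

\bibitem{EGH} P. Erd\H os, F. Galvin and A. Hajnal, \emph{On set-systems having large chromatic number and not containing prescribed subsystems}, Infinite and Finite Sets (Keszthely, 1973), Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 425--513.

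\bibitem{HK} A. Hajnal and P. Komj\'ath, \emph{Some remarks on the simultaneous chromatic number}, Combinatorica \textbf{23} (2003), 89--104.

\bibitem{HM} A. Hajnal and A. M\'at\'e, \emph{Set mappings, partitions, and chromatic numbers}, Logic Colloquium '73, North-Holland, 1975, 347--379.

\bibitem{KRS} M. Kojman, A. Rinot and J. Stepr\={a}ns, \emph{Ramsey theory over partitions I: Positive Ramsey relations from forcing axioms}, arXiv, 2021; version of April 16, 2022.

\bibitem{KS} P. Komj\'ath and S. Shelah, \emph{Forcing constructions for uncountably chromatic graphs}, J. Symbolic Logic \textbf{53} (1988), 696--707.

\bibitem{Sh77} S. Shelah, \emph{Whitehead groups may be not free, even assuming CH, I}, Israel J. Math. \textbf{28} (1977), 193--204.

\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, Berlin, 1998.

\bibitem{So} D. T. Soukup, \emph{Orientations of graphs with uncountable chromatic number}, J. Graph Theory \textbf{88} (2018), 606--630.

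\bibitem{To} S. Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}
\end{document}
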